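\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\O{\mathcal{O}}
\def\tilde{\widetilde}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The optimal rearrangement of the diffusion and the growth rate for the periodic principal eigenvalue of a nonsymmetric operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic principal eigenvalue $k_\lambda(a,\mu)$ of the operator
$$\phi\mapsto-(a\phi')'-2\lambda a\phi'-(\lambda^2a+\lambda a'+\mu)\phi .$$
For constant $a$, Nadin proved that the Schwarz rearrangement $\mu^*$ minimizes $k_\lambda$ among the rearrangements of $\mu$. We solve the problem in which both $a$ and $\mu$ are rearranged, for every $\lambda$. The optimal growth rate is still $\mu^*$, and the optimal diffusion is smallest where $\mu^*$ crosses the level $-k_\lambda$. The minimizer is unique up to translation, unless $\mu$ takes this value on a set of positive measure. We deduce the arrangement which maximizes the invasion speed, and we settle Nadin's conjecture on the diffusion term: for nonconstant coefficients, it holds if and only if $|\lambda|$ is at least a positive threshold, which we characterize. Lastly, we show that in higher dimension the Steiner symmetrization may slow down an invasion along a coordinate axis.
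\end{abstract}

\section{Introduction and main results}

\subsection{Framework and hypotheses}

Fix a period $L=2\ell$. The coefficients $a$ and $\mu$ are $L$-periodic, measurable and bounded, with $\inf a>0$. Infima and suprema are essential ones. Measures $|\cdot|$, averages $\overline f$ and integrals without bounds refer to one period.

For $\lambda\in\R$, the \textit{periodic principal eigenvalue} $k_\lambda(a,\mu)$ is the only number $k$ for which
\begin{equation}\label{floquet}
-(au')'-\mu u=ku,\qquad u>0,\qquad u(x+L)=e^{\lambda L}u(x)
\end{equation}
has a solution, with $u$ and $au'$ locally Lipschitz. This solution is unique up to a factor, and $k_{-\lambda}=k_\lambda$. These are standard facts of Floquet theory \cite{BES}. For smooth $a$, the function $\phi=e^{-\lambda x}u$ is the periodic principal eigenfunction of the operator displayed in the abstract. We take $\lambda\geq0$ from now on.

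\subsection{The link with invasion speeds}

Consider a population governed by $\partial_tu=\partial_x(a\partial_xu)+f(x,u)$, where $f$ is a periodic KPP nonlinearity and $\mu=f'_u(\cdot,0)$. It survives if and only if $k_0(a,\mu)<0$, and it then invades the line at the speed
\begin{equation}\label{speed}
c^*(a,\mu)=\inf_{\lambda>0}\frac{-k_\lambda(a,\mu)}{\lambda},
\end{equation}
see \cite{BHR1,BHR2,GF,Weinberger}. We use (\ref{speed}) as the definition of $c^*$ for all coefficients. Suppose that the proportion of the habitat occupied by each value of $a$, and by each value of $\mu$, is prescribed. We ask which spatial arrangement is the best one for survival, and which one gives the fastest invasion.

\subsection{Rearrangements and optimization of the eigenvalue}

We write $g\sim f$ if $g$ and $f$ have the same distribution function. The \textit{Schwarz rearrangement} $f^*$ is the periodic function $f^*\sim f$ which is even and nonincreasing on $(0,\ell)$. We set $f^*(0)=\sup f$ and $f^*(\ell)=\inf f$. Define
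$$a_*=\frac1{(1/a)^*},\qquad \kappa_\lambda=\inf\{k_\lambda(b,\nu),\ b\sim a,\ \nu\sim\mu\}.$$

For constant $a$, the inequality $k_\lambda(a,\mu^*)\leq k_\lambda(a,\mu)$ was proved by H.~Berestycki, F.~Hamel and L.~Roques \cite{BHR1} when $\lambda=0$. For general $\lambda$ it is the main theorem of G.~Nadin \cite{Nadin}. For constant $\mu$, Nadin also obtained $k_\lambda(a_*,\mu)\le k_\lambda(a,\mu)$. On the basis of the computations of N.~Kinezaki, K.~Kawasaki and N.~Shigesada \cite{KKS}, he conjectured in \cite[Section 5]{Nadin} that
\begin{equation}\label{conj}
k_\lambda(a_*,\mu^*)\leq k_\lambda(a,\mu)\quad\hbox{for all }\lambda,\ a,\ \mu .
\end{equation}

Related works maximize the speed under integral constraints on $\mu$ \cite{LLM,XM}, minimize it \cite{Ito}, study the phase shift between $a$ and $\mu$ \cite{BKR}, or treat time-periodic growth rates \cite{BMN}. F.~Caubet, T.~Deheuvels and Y.~Privat \cite{CDP} solved a self-adjoint problem in which the diffusion is a given function of the growth rate. Rearrangements of two coefficients in an initial value problem were studied by S.~Karaa \cite{Karaa}, following M.~Ess\'en. To our knowledge, neither (\ref{conj}) nor the problem defining $\kappa_\lambda$ has been settled before.

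If $\mu$ is constant, and if $\lambda=0$ or $a$ is constant, all the arrangements have the same eigenvalue. Our main result covers all the other cases.

\begin{thm}\label{main}
Assume that $\mu$ is not constant, or that $a$ is not constant and $\lambda>0$.

1) There exists an even function $a^\lambda\sim a$ such that
$$k_\lambda(a^\lambda,\mu^*)\leq k_\lambda(b,\nu)\quad\hbox{for all } b\sim a,\ \nu\sim\mu .$$

2) One can take $a^\lambda$ nonincreasing on $(0,x_0)$ and nondecreasing on $(x_0,\ell)$, where $x_0\in[0,\ell]$ is such that $\mu^*\geq-\kappa_\lambda$ on $(0,x_0)$ and $\mu^*\leq-\kappa_\lambda$ on $(x_0,\ell)$. Moreover, let $u_\pm$ solve (\ref{floquet}) for $(a^\lambda,\mu^*)$ and $\pm\lambda$, and let $W=(a^\lambda)^2u_+'u_-'$. Then
\begin{equation}\label{law}
a^\lambda(x)=a_*\big(\tfrac12|\{W>W(x)\}|\big)\quad\hbox{a.e. in }\{\mu^*\neq-\kappa_\lambda\}.
\end{equation}

3) If $|\{\mu=-\kappa_\lambda\}|=0$, or if $a$ is constant, equality holds in 1) only when $(b,\nu)$ is a translate of $(a^\lambda,\mu^*)$.
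\end{thm}

For constant $a$, this is Nadin's theorem together with its equality case. The exception in 3) is natural: on an interval where $\mu^*=-\kappa_\lambda$, the values of the diffusion can be permuted without changing $k_\lambda$. The optimal diffusion depends on $\lambda$ and $\mu$ through the implicit relation (\ref{law}). We do not give a closed formula for it, and we do not claim that (\ref{law}) alone implies optimality.

The next result gives the exact range of validity of (\ref{conj}).

\begin{thm}\label{threshold}
Assume that neither $a$ nor $\mu$ is constant. There exists $\lambda_c>0$ such that
$$k_\lambda(a_*,\mu^*)=\kappa_\lambda\quad\hbox{if and only if}\quad\lambda\geq\lambda_c .$$
Let $\lambda_0>0$ be defined by $k_{\lambda_0}(a_*,\mu^*)=-\sup\mu$, and let $2m=|\{a=\inf a\}|$. Then $\lambda_c\leq\lambda_0$, with equality if $m=0$. If $m>0$, then $\lambda_c$ is the largest $\lambda$ for which the function $W=a_*^2u_+'u_-'$ associated with $(a_*,\mu^*)$ satisfies $W(m)=W(0)$.
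\end{thm}

In particular, (\ref{conj}) holds as soon as $\lambda^2\geq\overline{1/a}\,(\sup\mu-\overline\mu)$, by (\ref{bounds}) below. It fails for the pair $(a^\lambda,\mu^*)$ whenever $\lambda<\lambda_c$. If $a$ and $\mu$ are continuous and the level sets of $\mu$ are negligible, this pair is continuous by (\ref{law}). Hence the conjecture also fails in the class considered in \cite{Nadin}.

Since the optimal pair depends on $\lambda$, maximizing the speed requires an exchange of a maximum and a minimum. Uniqueness makes this possible.

\begin{thm}\label{speedthm}
Assume that $a$ and $\mu$ are not both constant and that $\kappa_0<0$. Then $-\kappa_\lambda/\lambda$ reaches its minimum over $\lambda>0$ at some $\lambda^*$, and
$$\max_{b\sim a,\ \nu\sim\mu}c^*(b,\nu)=\frac{-\kappa_{\lambda^*}}{\lambda^*}.$$
The maximum is reached by a pair $(a^{\lambda^*},\mu^*)$ as in Theorem \ref{main}, and every maximizer minimizes $k_{\lambda^*}$. Thus the maximizer is unique up to translation if $|\{\mu=-\kappa_{\lambda^*}\}|=0$.
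\end{thm}

The proofs start from the variational formula of \cite{Nadin}. The relaxation of the rearrangement classes is classical \cite{ALT}, as is the idea of ordering a conductivity according to the flux \cite{CL}. The main difficulty is uniqueness. We take the level of the eigenfunction as the variable, in the spirit of displacement convexity \cite{McCann}. This leaves two parameters, and the key point is that the problem is convex in these parameters too (Lemma \ref{convex}).

\subsection{A counterexample along a coordinate axis}

In dimension $N\geq2$, let $k_{\lambda e}(\mu)$ be the periodic principal eigenvalue of $-\Delta-2\lambda e\cdot\nabla-\lambda^2-\mu$, and let $c^*_e(\mu)$ be the speed given by (\ref{speed}). Let $\mu^*$ be obtained by rearranging $\mu$ successively in $x_1,\dots,x_N$. Nadin showed that $k_{\lambda e}(\mu^*)\le k_{\lambda e}(\mu)$ may fail for an oblique direction $e$, and asked whether it holds for $e=e_1$ \cite[Section 1.4]{Nadin}. It does not.

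\begin{prop}\label{cex}
Take the cell $(0,2\pi)^N$ and $\mu=1+\varepsilon\cos(x_1+x_2)$. For small $\varepsilon>0$, one has $k_{e_1}(\mu^*)>k_{e_1}(\mu)$ and $c^*_{e_1}(\mu^*)<c^*_{e_1}(\mu)$.
\end{prop}

\section{Characterization of the eigenvalue and relaxation}

\subsection{The variational formula}

We describe a medium $(b,\nu)$ by the pair $(p,\nu)$ with $p=1/b$, and we write $k_\lambda[p,\nu]=k_\lambda(b,\nu)$. Let $u_\pm$ solve (\ref{floquet}) for this medium and for $\pm\lambda$. Set $v_\pm=bu_\pm'$, $V=k_\lambda[p,\nu]+\nu$ and
$$U=u_+u_-,\qquad W=v_+v_-,\qquad S=-\tfrac12(v_+u_-+u_+v_-),\qquad J=\tfrac12(v_+u_--u_+v_-).$$
The functions $U,W,S$ are periodic and Lipschitz, and $J$ is constant. From $u_\pm'=pv_\pm$, $v_\pm'=-Vu_\pm$ and $(\ln(u_+/u_-))'=2Jp/U$, one gets
\begin{equation}\label{system}
U'=-2pS,\quad W'=2VS,\quad S'=VU-pW,\quad S^2=J^2+UW,\quad J\int\frac pU=\lambda L .
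\end{equation}
In particular,
\begin{equation}\label{riccati}
(S/U)'=V+p(S^2+J^2)/U^2 .
\end{equation}
For every positive Lipschitz function $Z$ and every $j\in\R$, expanding the squares and using (\ref{riccati}) gives
\begin{equation}\label{picone}
\frac{Z'^2}{4pZ}+\frac{j^2p}Z-VZ=\frac{U^2}{4pZ}\Big[\Big(\frac ZU\Big)'\Big]^2+\frac pZ\Big(j-\frac{JZ}U\Big)^2+\frac{2jJp}U-\Big(\frac{SZ}U\Big)'.
\end{equation}
Integrating over a period, we recover the one-dimensional formula of \cite{Nadin}, which goes back to \cite{DV,Holland}, in the following form.

\begin{prop}\label{formula}
For every positive periodic Lipschitz function $Z$ and every $j\in\R$,
$$\E_{p,\nu}(Z,j):=\int\Big(\frac{Z'^2}{4pZ}+\frac{j^2p}Z-\nu Z\Big)-2j\lambda L\ \geq\ k_\lambda[p,\nu]\int Z,$$
with equality if and only if $(Z,j)$ is a positive multiple of $(U,J)$.
\end{prop}

Take $(Z,j)=(1,\lambda/\overline p)$, and then $(Z,j)=(U,J)$ together with $L^2\leq\int p/U\int bU$. This yields
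\begin{equation}\label{bounds}
-\sup\nu-\lambda^2\sup b\leq k_\lambda[p,\nu]\leq-\overline\nu-\lambda^2/\overline p .
\end{equation}
Using $(U,J)$ as a test pair for another parameter $\lambda'\geq0$, we also get
\begin{equation}\label{tangent}
k_{\lambda'}[p,\nu]\leq k_\lambda[p,\nu]-\rho(\lambda'-\lambda),\qquad\rho:=\frac{2JL}{\int U}\leq2\lambda\sup b .
\end{equation}
As $\rho>0$ for $\lambda>0$, the eigenvalue is decreasing in $\lambda\geq0$.

\subsection{The relaxed problem}

For a bounded periodic function $f$, set
$$\K(f)=\Big\{g\in L^\infty,\ \int g=\int f,\ \int(g-c)_+\leq\int(f-c)_+\hbox{ for all }c\in\R\Big\}.$$
This set is convex and weakly-$*$ compact. It contains the rearrangements of $f$ and the constant $\overline f$, and its elements lie between $\inf f$ and $\sup f$. Taking $c=f^*(|E|/2)$, one sees that
\begin{equation}\label{bathtub}
\int_Eg\leq2\int_0^{|E|/2}f^*\quad\hbox{for all }g\in\K(f)\hbox{ and all measurable }E .
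\end{equation}

\begin{lem}\label{HL}
Let $h$ be continuous and periodic, let $F(t)=f^*(\frac12|\{h>t\}|)$, and let $\F$ be a primitive of the nondecreasing function $F$. The maximum of $\int gh$ over $g\in\K(f)$ is $\int f^*h^*$. Every maximizer satisfies $g\in\partial\F(h)$ a.e. In particular, $g=F(h)$ a.e. outside the level sets of $h$ of positive measure.
\end{lem}

\noindent{\bf Proof.} Integrating (\ref{bathtub}) over the sets $E=\{h>t\}$ gives $\int gh\leq\int f^*h^*$. A rearrangement of $f$ ordered like $h$ gives equality. For a maximizer, (\ref{bathtub}) is thus an equality for $E=\{h>t\}$, for a.e.\ $t$. With $c=F(t)$, it follows that $\int(g-c)_+\leq\int(f-c)_+=\int_E(g-c)$. Hence $g\geq F(t)$ a.e.\ in $\{h>t\}$ and $g\leq F(t)$ a.e.\ in $\{h\leq t\}$. Letting $t$ vary in a countable dense set, we obtain $F(h-)\leq g\leq F(h+)$ a.e. Lastly, $F$ has at most countably many jumps. $\Box$

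\bigskip

Set $p^*=1/a_*$ and $\K=\K(1/a)\times\K(\mu)$.

\begin{lem}\label{cont}
The eigenvalue $k_\lambda[p,\nu]$ is continuous on $[0,\infty)\times\K$, where $\K$ carries the weak-$*$ topology. With $u_\pm(0)=1$, so are $J$ and the functions $U,S,W$, in the uniform norm.
\end{lem}

\noindent{\bf Proof.} Along a convergent sequence of data, the eigenvalues are bounded by (\ref{bounds}). Normalize the vectors $(u_\pm,v_\pm)(0)$ to have length one. The solutions are then locally equi-Lipschitz, and one can pass to the limit along a subsequence in $u'=pv$, $v'=-Vu$. The limit is a nontrivial solution with $u\geq0$, hence with $u>0$. Uniqueness in (\ref{floquet}) identifies it. $\Box$

\bigskip

Thus $k_\lambda$ reaches a minimum $\kappa$ on $\K$, which depends continuously on $\lambda$. From now on, a \textit{minimizer} is a pair in $\K$ at which this minimum is reached. We will see that $\kappa=\kappa_\lambda$.

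\section{The shape of the minimizers}

In this section and the next one, the hypotheses of Theorem \ref{main} are in force.

\subsection{A first integral}

Let $(p,\nu)$ be a minimizer, so that $V=\kappa+\nu$. By Proposition \ref{formula}, the function $(\tilde p,\tilde\nu)\mapsto\E_{\tilde p,\tilde\nu}(U,J)$ reaches its minimum over the convex set $\K$ at $(p,\nu)$. Its derivatives at this point are $(J^2-S^2)/U=-W$ and $-U$. Hence $p$ maximizes $\int\tilde pW$ over $\K(1/a)$, and $V$ maximizes $\int\tilde VU$ over $\K(\kappa+\mu)$.

Lemma \ref{HL} provides convex Lipschitz functions $\F$ and $\G$ on $\R$, with $\F'=F\geq\inf p^*>0$, such that
\begin{equation}\label{subdiff}
p\in\partial\F(W),\qquad V\in\partial\G(U)\qquad\hbox{a.e.}
\end{equation}
By the chain rule and (\ref{system}), $(\F(W)+\G(U))'=pW'+VU'=0$ a.e. We add a constant to $\G$ so that $\F(W)+\G(U)=0$. The function $w=\F^{-1}(-\G)$ is concave, and
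\begin{equation}\label{firstint}
W=w(U),\qquad S^2=\sigma(U),\qquad\hbox{where }\sigma(r)=J^2+rw(r).
\end{equation}
Moreover, (\ref{subdiff}) gives $0=\F(w(r))+\G(r)\geq p(w(r)-W)+V(r-U)$ for all $r$. Thus $-V/p$ is a supergradient of $w$ at $U$, a.e.

\subsection{Symmetry and monotonicity}

We call a minimizer \textit{normalized} if $p$ is even, $\nu=\mu^*$, and $U$ is decreasing on $[0,\ell]$.

\begin{prop}\label{shape}
For every minimizer, $S$ vanishes exactly twice per period, at the maximum and at the minimum of $U$, and $\nu(x)=\mu^*(\frac12|\{U>U(x)\}|)$ a.e. There exists a normalized minimizer. If $|\{\mu=-\kappa\}|=0$ or if $a$ is constant, every minimizer is a translate of a normalized one.
\end{prop}

\noindent{\bf Proof.} {\bf The function $U$ is not constant.} Otherwise, $\kappa$ equals the upper bound in (\ref{bounds}), which is the same for all $(\tilde p,\tilde\nu)\in\K$. By Proposition \ref{formula}, every pair in $\K$ then has a constant $U$, and (\ref{system}) gives $\kappa+\tilde\nu=-\lambda^2\tilde p/\overline p^2$. Taking $\tilde p$ constant, and then $\tilde\nu$ constant, we find that $\mu$ and $\lambda^2/a$ are constant. This has been excluded.

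\smallskip
{\bf The zeros of $S$.} Let $r_0$ be a zero of $\sigma$ in the range of $U$, and let $s$ be a supergradient of $w$ at $r_0$. For $r>0$,
$$\sigma(r)\leq(w(r_0)+sr_0)(r-r_0)+s(r-r_0)^2 .$$
If $w(r_0)+sr_0=0$, then $|U'|\leq C|U-r_0|$, and Gronwall's lemma gives $U\equiv r_0$. Hence $w(r_0)+sr_0\neq0$. As $\sigma\geq0$ on the range of $U$, it follows that $r_0$ is an endpoint of this range. Taking $s=-V/p$, it also follows that $S'=VU-pW\neq0$ a.e.\ in $\{S=0\}$, so that this set is negligible.

On each component of $\{S\neq0\}$, the Lipschitz function $U$ goes monotonically from one of its extreme values to the other. There are thus finitely many components in a period, say $2n$, and they are separated by single points. The level sets of $U$ are finite, and Lemma \ref{HL} gives the formula for $\nu$.

\smallskip
{\bf Proof that $n=1$.} Let $X_1(r),\dots,X_{2n}(r)$ be the inverses of the monotone branches of $U$. Set $b_i=1/p(X_i)$ and $B=\frac1{2n}\sum_ib_i$. Then $|X_i'|=b_i/(2\sqrt\sigma)$. Consequently, on $(0,\ell)$, the inverse of $Z=U^*$ has derivative $-nB/(2\sqrt\sigma)$. Set $\tilde p=1/B(Z)$. For every $c\in\R$, by convexity,
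$$\int(\tilde p-c)_+\,dx=\int_{\min U}^{\max U}2n(1-cB)_+\frac{dr}{2\sqrt\sigma}\leq\int_{\min U}^{\max U}\sum_i(1-cb_i)_+\frac{dr}{2\sqrt\sigma}=\int(p-c)_+\,dx,$$
with equality for $c=0$. Hence $\tilde p\in\K(1/a)$.

The image of $\tilde p\,dx$ under $Z$ and the image of $p\,dx$ under $U$ are both equal to $n\,dr/\sqrt\sigma$. Since $|Z'|=2\tilde p\sqrt{\sigma(Z)}/n$, we get
$$\int\frac{\tilde p}Z=\int\frac pU,\qquad\int\frac{Z'^2}{4\tilde pZ}=\frac1{n^2}\int\frac{U'^2}{4pU},\qquad\int\mu^*Z=\int\nu U .$$
As $\E_{\tilde p,\mu^*}(Z,J)\geq\kappa\int Z=\E_{p,\nu}(U,J)$, necessarily $n=1$ and equality holds. By Proposition \ref{formula}, $(\tilde p,\mu^*)$ is a normalized minimizer.

\smallskip
{\bf Symmetry.} If $|\{\mu=-\kappa\}|=0$, then $W'=2VS\neq0$ a.e. The level sets of $W$ are therefore negligible, and $p=F(w(U))$. In this case, and also when $a$ is constant, $b_1=b_2$. The two branches of $U$ are then mirror images, and it suffices to translate the maximum of $U$ to $0$. $\Box$

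\subsection{Proof of parts 1) and 2) of Theorem \ref{main}}\label{plateau}

Consider a normalized minimizer. Let $P$ be the interior of the interval $\{x\in(0,\ell),\ \mu^*(x)=-\kappa\}$, and let $d\geq0$ be its length. On $(0,\ell)$, one has $S>0$ and $V=\kappa+\mu^*$ is nonincreasing. By (\ref{system}), $W$ increases where $V>0$, is equal to its maximum on $P$, and decreases where $V<0$. Lemma \ref{HL} yields
\begin{equation}\label{lawp}
p(x)=p^*\big(\tfrac12|\{W>W(x)\}|\big)\quad\hbox{a.e. in }(0,\ell)\setminus P .
\end{equation}
Thus $p$ has the same distribution on $(0,\ell)\setminus P$ as $p^*$ on $(d,\ell)$, and $\int_Pp=\int_0^dp^*$. If $d=0$, we can take $a^\lambda=1/p$.

Assume that $P=(x_1,x_1+d)$ with $d>0$. On $P$, the functions $v_\pm$ are constant and $u_\pm$ are affine functions of $y(x)=\int_{x_1}^xp$. We may therefore replace $p$ on $P$, and symmetrically on $-P$, by any other admissible function with the same integral. This changes neither the eigenvalue, nor $u_\pm$ outside these intervals and their translates, nor $U$ as a function of $y$. For $\tau\in[0,1]$, set $x_0=x_1+\tau d$ and choose
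$$p^\tau(x)=p^*\Big(\frac{x_0-x}\tau\Big)\ \hbox{ on }(x_1,x_0),\qquad p^\tau(x)=p^*\Big(\frac{x-x_0}{1-\tau}\Big)\ \hbox{ on }(x_0,x_1+d).$$
We obtain a normalized minimizer with $p^\tau\sim1/a$, which is nondecreasing on $(0,x_0)$ and nonincreasing on $(x_0,\ell)$. Take $a^\lambda=1/p^\tau$. In both cases $\kappa=\kappa_\lambda$, and 1) and 2) are proved. $\Box$

\section{Uniqueness of the minimizer}

\subsection{A convexity lemma}

\begin{lem}\label{convex}
Let $h\geq0$, and let $\eta$ be continuous and concave on $[0,1]$ and positive on $(0,1)$. The function
$$A(\beta,j)=\int_0^1\Big[\Big(\frac j{\beta-t}-h\Big)^2+\frac{\eta(t)}{\beta-t}\Big]^{1/2}dt$$
is of class $\mathcal C^2$ in $\{\beta>1\}$. If $h>0$, its Hessian is positive definite at every point $(\beta,h\beta)$. If $h=0$, then $\partial_\beta^2A(\beta,0)>0$.
\end{lem}

\noindent{\bf Proof.} The second derivatives of the integrand are locally bounded by $C(1+\eta^{-1/2})$. This bound is integrable since $\eta\geq c\min(t,1-t)$ for some $c>0$. Hence $A$ is $\mathcal C^2$. The case $h=0$ is clear.

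Let $h>0$. Write $r=\beta-t$, $s=j/r-h$, $R=\eta/r$ and $f=\sqrt{s^2+R}$. Differentiate in a direction $(\epsilon,\zeta)\neq(0,0)$, and set $\delta=\zeta-h\epsilon$ and $g=\delta-\epsilon s$. Then
$$\dot s=g/r,\qquad\ddot s=-2\epsilon g/r^2,\qquad\dot R=-\epsilon R/r,\qquad\ddot R=2\epsilon^2R/r^2,$$
which gives
$$r^2\ddot f=H:=f^{-3}\Big[Rg^2-\epsilon sg(2s^2+R)+\epsilon^2\big(s^2R+\tfrac34R^2\big)\Big].$$
At a point where $j=h\beta$, the variable $s$ increases from $0$ to $s_1=h/(\beta-1)$, and $ds=j\,dt/r^2$. Thus $\ddot A=j^{-1}\int_0^{s_1}H\,ds$. As a function of $s$,
$$R=\frac{s+h}j\,\eta\Big(\beta-\frac j{s+h}\Big)$$
is concave, being the restriction to a line of the perspective of a concave function.

If $\epsilon=0$, then $H>0$. Otherwise we may assume that $\epsilon=1$. Then $H>0$ for $s\geq\delta$, since $g\leq0$ there. It remains to prove that $\int_0^{s_0}H\,ds>0$ when $\delta>0$, where $s_0=\min(\delta,s_1)$. Set
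$$G=g^2-(\delta-s_0)^2=(s_0-s)(2\delta-s_0-s).$$
With primes denoting derivatives in $s$, one has $G'=-2g$ and $(s/f)'=(R-sR'/2)/f^3$. It follows that
$$f^3\Big[H-\Big(\frac{sG}f\Big)'\Big]=R(\delta-s_0)^2+\tfrac12sR'G+\delta sR+\tfrac34R^2 .$$
By concavity, $R'(s)(s_0-s)\geq R(s_0)-R(s)\geq-R(s)$ on $(0,s_0)$. Since $0\leq2\delta-s_0-s\leq2\delta$, we get $R'G\geq-2\delta R$. Therefore $H>(sG/f)'$ a.e.\ in $(0,s_0)$. The function $sG/f$ vanishes at $s_0$. It also tends to $0$ as $s\to0$, because $R\geq cs$ near $0$. This ends the proof. $\Box$

\subsection{Comparison of two minimizers}

Part 3) of Theorem \ref{main} follows from Proposition \ref{shape} and the next result.

\begin{prop}\label{unique}
Two normalized minimizers $(p_1,\mu^*)$ and $(p_2,\mu^*)$ coincide a.e.\ in $(0,\ell)\setminus P$.
\end{prop}

\noindent{\bf Proof.} By Section \ref{plateau}, we may assume that $p_1\sim p_2\sim p^*$. The two minimizers have the same $V=\kappa+\mu^*$. We index the other quantities by $i=1,2$.

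\smallskip
{\bf Reduction to a subinterval.} Let $z_i$ be the largest $x\in[0,\ell]$ such that $W_i(x)\geq W_i(0)$. Then $W_i\geq W_i(0)$ on $[0,z_i]$, the interval $P$ is contained in $[0,z_i]$, and $W_i$ decreases on $[z_i,\ell]$. By (\ref{lawp}),
\begin{equation}\label{tail}
p_i=p^*\quad\hbox{a.e. in }(z_i,\ell).
\end{equation}
We label the minimizers so that $z:=z_1\geq z_2$. Then $p_1=p_2$ on $(z,\ell)$, and $p_1$ and $p_2$ have the same distribution on $(0,z)$. We may assume that $z>0$. Set $Y=\int_0^zp_1=\int_0^zp_2$.

Multiply the eigenfunctions by constants so that $U_i(0)-U_i(z)=1$. Set $\beta_i=U_i(0)>1$ and $t_i=\beta_i-U_i$, so that $t_i$ increases from $0$ to $1$ on $[0,z]$. Let $F,\F,\G,w,\sigma$ be associated with the first minimizer, and define
$$\omega(t)=w(\beta_1-t)-W_1(0).$$
This function is concave, and it is nonnegative on $[0,1]$ by the choice of $z$. If $\lambda=0$, then $J_i=0$, $z=\ell$ and $W_1=S_1^2/U_1$, so that $\omega>0$ on $(0,1)$.

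\smallskip
{\bf Use of the constraint.} Let $\F^\sharp,\G^\sharp$ be the Legendre transforms of $\F,\G$. Since $\F(w)+\G=0$, Young's inequality gives
\begin{equation}\label{young}
p_i\,w(\beta_1-t_i)+V(\beta_1-t_i)\leq\F^\sharp(p_i)+\G^\sharp(V)\quad\hbox{a.e. in }(0,z).
\end{equation}
For $i=1$ this is an equality, by (\ref{subdiff}). The integral of the right-hand side over $(0,z)$ does not depend on $i$. Hence
\begin{equation}\label{M}
M_2\leq M_1,\qquad\hbox{where }M_i=\int_0^z\big(p_i\,\omega(t_i)-Vt_i\big).
\end{equation}

\smallskip
{\bf A convex function of two variables.} Let $D=\{\beta>1,\ j>0\}$ if $\lambda>0$, and $D=\{\beta>1,\ j=0\}$ if $\lambda=0$. For $(\beta,j)\in D$, define
$$I_i(\beta,j)=\int_0^z\Big(\frac{t_i'^2}{4p_i(\beta-t_i)}+\frac{j^2p_i}{\beta-t_i}+p_i\,\omega(t_i)\Big)dx,$$
$$\Phi(\beta,j)=\max_{\gamma\geq-j^2/\beta}\Big\{\int_0^1\frac{\sqrt{j^2+(\beta-t)(\omega(t)+\gamma)}}{\beta-t}\,dt-\gamma Y\Big\}.$$
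The expression in braces tends to $-\infty$ as $\gamma\to+\infty$, locally uniformly in $(\beta,j)$. Thus the maximum exists and $\Phi$ is continuous. For every admissible $\gamma$, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\frac{t_i'^2}{4p_i(\beta-t_i)}+p_i\Big(\frac{j^2}{\beta-t_i}+\omega(t_i)+\gamma\Big)\geq t_i'\,\frac{\sqrt{j^2+(\beta-t_i)(\omega(t_i)+\gamma)}}{\beta-t_i}.
\end{equation}
Hence $\Phi\leq I_i$ in $D$. By (\ref{firstint}), equality holds in (\ref{amgm}) for $i=1$, $(\beta,j)=(\beta_1,J_1)$ and $\gamma=W_1(0)=-J_1^2/\beta_1$. This $\gamma$ is therefore optimal at $(\beta_1,J_1)$, and $\Phi(\beta_1,J_1)=I_1(\beta_1,J_1)$.

We claim that $\Phi$ is strictly convex in $D$. Fix $(\beta_0,j_0)\in D$, set $h=j_0/\beta_0$, and write an optimal $\gamma$ at this point as $\gamma_0-j_0^2/\beta_0$, with $\gamma_0\geq0$. The affine function $\gamma(\beta,j)=\gamma_0+h^2\beta-2hj$ is admissible at every point, because $h^2\beta-2hj+j^2/\beta\geq0$. It is optimal at $(\beta_0,j_0)$. Substituting it, we find
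$$\Phi(\beta,j)\geq A(\beta,j)-\gamma(\beta,j)Y,\quad\hbox{with equality at }(\beta_0,j_0),$$
where $A$ is the function of Lemma \ref{convex} for $\eta=\omega+\gamma_0+h^2t$. By that lemma, if one subtracts an affine function from $\Phi$, the result has no interior local maximum along any segment of $D$. The claim follows.

\smallskip
{\bf Comparison of the energies.} The smooth function $I_1$ touches the convex function $\Phi$ from above at $(\beta_1,J_1)$, so they have the same differential there. By (\ref{riccati}) and $S_1(0)=0$, at this point,
$$\partial_\beta I_1=-\int_0^zp_1\frac{S_1^2+J_1^2}{U_1^2}=\int_0^zV-\frac{S_1(z)}{U_1(z)},\qquad\partial_jI_1=2J_1\int_0^z\frac{p_1}{U_1}.$$
Consequently,
\begin{equation}\label{key}
I_2(\beta_2,J_2)\geq\Phi(\beta_2,J_2)\geq I_1(\beta_1,J_1)+(\beta_2-\beta_1)\partial_\beta I_1+(J_2-J_1)\partial_jI_1,
\end{equation}
and the second inequality is strict unless $(\beta_2,J_2)=(\beta_1,J_1)$.

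Set $e_i=U_i'^2/(4p_iU_i)+J_i^2p_i/U_i-VU_i$. Then $\int_0^ze_i=I_i(\beta_i,J_i)-\beta_i\int_0^zV-M_i$. From (\ref{M}) and (\ref{key}), we deduce
$$\int_0^z(e_2-e_1)\geq-(\beta_2-\beta_1)\frac{S_1(z)}{U_1(z)}+2(J_2-J_1)J_1\int_0^z\frac{p_1}{U_1}.$$
On $(z,\ell)$ the two media agree. Apply (\ref{picone}) for the first minimizer, with $(Z,j)=(U_i,J_i)$. As $S_1(\ell)=0$ and $U_2(z)-U_1(z)=\beta_2-\beta_1$, we obtain
$$\int_z^\ell(e_2-e_1)\geq(\beta_2-\beta_1)\frac{S_1(z)}{U_1(z)}+2(J_2-J_1)J_1\int_z^\ell\frac{p_1}{U_1}.$$
The sum of these two inequalities is $\int_0^\ell(e_2-e_1)\geq2(J_2-J_1)\lambda\ell$. But Proposition \ref{formula} gives $\int_0^\ell e_i=2J_i\lambda\ell$. Hence (\ref{M}) and both inequalities in (\ref{key}) are equalities.

\smallskip
{\bf Conclusion.} First, $(\beta_2,J_2)=(\beta_1,J_1)$. Next, equality holds a.e.\ in (\ref{amgm}) for $i=2$ and $\gamma=W_1(0)$. This means that $S_2^2=\sigma(U_2)$, and thus $W_2=w(U_2)$, on $[0,z]$. Equality in (\ref{young}) now gives $p_2\in\partial\F(W_2)$. Outside $P$, the level sets of $W_i$ are finite. Therefore, for $i=1,2$,
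$$p_i=F(w(U_i)),\qquad U_i'=-2F(w(U_i))\sqrt{\sigma(U_i)}<0\qquad\hbox{a.e. in }(0,z)\setminus P .$$
The functions $U_1$ and $U_2$ agree at $0$ and at $z$. We separate variables, starting from $0$ on the left of $P$ and from $z$ on its right. This gives $U_1=U_2$, and then $p_1=p_2$, in $(0,z)\setminus P$. $\Box$

\section{The range of validity of the conjecture}

\noindent{\bf Proof of Theorem \ref{threshold}.} Let $\O$ be the closed set of those $\lambda\geq0$ for which $(p^*,\mu^*)$ is a minimizer. For $\lambda\in\O$, this minimizer is normalized. Indeed, $U$ is even, hence strictly monotone on $[0,\ell]$ by Proposition \ref{shape}, and the nonconstant function $\mu^*$ is a nondecreasing function of $U$.

As $\mu$ is not constant, Proposition \ref{formula} with $(Z,j)=(U,0)$ gives $k_0(a_*,\mu^*)>-\sup\mu$. Thus $\lambda_0$ is well defined, by (\ref{bounds}) and (\ref{tangent}). If $\lambda\geq\lambda_0$, then $\kappa+\mu^*\leq0$. The minimizer of Section \ref{plateau}, with $\tau=0$, is then nonincreasing on $(0,\ell)$, so it is $p^*$. Hence $[\lambda_0,\infty)\subset\O$.

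If $\lambda\in\O$ and $\lambda<\lambda_0$, then $V>0$ near $0$, and $W$ increases there. By (\ref{subdiff}), $p^*$ is nondecreasing near $0^+$, hence constant there, and $m>0$. This settles the case $m=0$. We now assume that $0<m<\ell$.

\smallskip
{\bf A necessary condition.} If $\lambda\in\O$, then $W(m)\leq W(0)$. Otherwise $W$ would be larger, and $p^*$ smaller, just after $m$ than just after $0$, which contradicts (\ref{subdiff}). For $\lambda=0$, a normalized minimizer satisfies $W(m)>0=W(0)$. Thus $0\notin\O$.

\smallskip
{\bf Openness.} Assume that $\lambda\in\O$ and $W(m)<W(0)$. Let $\lambda_n\to\lambda$, and take normalized minimizers $p_n\sim p^*$ for $\lambda_n$. By Lemma \ref{cont} and Proposition \ref{shape}, a subsequence converges to a normalized minimizer for $\lambda$. By Proposition \ref{unique} and Section \ref{plateau}, this limit has the same $W$ as $p^*$, up to a factor. Hence $W_n(m)<W_n(0)$ for large $n$. By (\ref{tail}), $p_n=p^*$ on $(m,\ell)$, and thus everywhere, since $p^*$ is constant on $(0,m)$. So $\lambda$ is interior to $\O$.

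Let $\lambda_c\in(0,\lambda_0]$ be the left endpoint of the unbounded component of $\O$. We have shown that $W(m)=W(0)$ for $\lambda=\lambda_c$. It remains to prove that, if $\lambda\in\O$ and $W(m)=W(0)$, no smaller parameter belongs to $\O$.

\smallskip
{\bf A single crossing.} For any $\lambda\in\O$, normalize $u_\pm(0)=1$. Then $v_\pm(0)=\pm J$ and $W(0)=-J^2<0$. Set $\alpha_\pm=v_\pm(m)$. Since $u_\mp v_\pm=\pm J-S$ and $W(m)<0$, we have $\alpha_-<0<\alpha_+$. The function
$$\chi=\frac{\alpha_+u_--\alpha_-u_+}{\alpha_+-\alpha_-}$$
is a positive solution of the equation in (\ref{floquet}), with $\chi(0)=1$ and $(a_*\chi')(m)=0$. Set $q=(a_*\chi')(0)$. One computes $\chi(m)=2J/(\alpha_+-\alpha_-)$ and $q=-J(\alpha_++\alpha_-)/(\alpha_+-\alpha_-)$, so that
\begin{equation}\label{cross}
\chi(m)^2+\frac{q^2}{J^2}=1+\frac{4(W(m)-W(0))}{(\alpha_+-\alpha_-)^2}.
\end{equation}

Assume now that $W(m)=W(0)$. Then $W\geq-J^2$ on $[0,m]$, that is $S^2\geq J^2(1-U)$, with equality at $m$. Hence
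$$\ln\frac{u_+(m)}{u_-(m)}=\int_0^m\frac{2Jp^*}U\leq\int_{U(m)}^1\frac{dr}{r\sqrt{1-r}}=\ln\frac{J+S(m)}{J-S(m)}.$$
This inequality is equivalent to $\alpha_++\alpha_-\leq0$. Thus $q\geq0$.

Suppose that some $\tilde\lambda<\lambda$ belongs to $\O$, and mark the corresponding quantities with a tilde. Then $\tilde k>k$. Integrating the derivatives of two Wronskians, we get
$$J-\tilde J=(\tilde k-k)\int_0^\infty u_-\tilde u_->0,\qquad a_*(\tilde\chi'\chi-\tilde\chi\chi')(x)=(\tilde k-k)\int_x^m\chi\tilde\chi>0\quad(0\le x<m).$$
Therefore $0<\tilde J<J$, $\tilde q>q\geq0$ and $\tilde\chi(m)>\chi(m)>0$. By (\ref{cross}), $\tilde W(m)>\tilde W(0)$. This contradicts the necessary condition. $\Box$

\section{The maximal speed and the counterexample}

\noindent{\bf Proof of Theorem \ref{speedthm}.} The function $-\kappa_\lambda/\lambda$ is continuous and positive. It tends to $+\infty$ at $0$, since $\kappa_0<0$, and at $+\infty$, by (\ref{bounds}). Let $c$ be its minimum, reached at $\lambda^*$. For all $b\sim a$ and $\nu\sim\mu$,
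$$c^*(b,\nu)\leq-k_{\lambda^*}(b,\nu)/\lambda^*\leq c .$$
In particular, a pair of speed $c$ minimizes $k_{\lambda^*}$. We now construct such a pair.

Take $\lambda_n\downarrow\lambda^*$ and normalized minimizers for $\lambda_n$, with slopes $\rho_n$ as in (\ref{tangent}). Then
$$c\lambda^*=-\kappa_{\lambda^*}\geq-\kappa_{\lambda_n}+\rho_n(\lambda^*-\lambda_n)\geq c\lambda_n+\rho_n(\lambda^*-\lambda_n),$$
so that $\rho_n\geq c$. In the limit, we get a normalized minimizer for $\lambda^*$ with $\rho\geq c$. Taking $\lambda_n\uparrow\lambda^*$, we get one with $\rho\leq c$. If $P$ is empty, they coincide by Proposition \ref{unique}, and $\rho=c$.

Otherwise, all the normalized minimizers have, up to a common factor, the same $J$, the same $U$ outside $P$, and the same decreasing function $y\mapsto U$ on $P$. By (\ref{bathtub}), the function $y(x)=\int_{x_1}^xp$ lies between the functions corresponding to $p^1$ and $p^0$. Hence every $\rho$ lies between the slopes of $p^0$ and $p^1$. The slope of $p^\tau$ is continuous in $\tau$, so it equals $c$ for some $\tau$.

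In both cases, we have found a pair $(a^{\lambda^*},\mu^*)$ with $\rho=c$. By (\ref{tangent}), it satisfies $-k_\lambda\geq c\lambda^*+c(\lambda-\lambda^*)=c\lambda$ for all $\lambda>0$, so its speed is $c$. The population does survive in this medium: (\ref{tangent}) gives $k_0\leq k_\lambda+2\lambda^2\sup a$, which is negative for small $\lambda>0$. $\Box$

\bigskip

\noindent{\bf Proof of Proposition \ref{cex}.} Up to a translation, $\mu^*=1+\varepsilon\cos x_1$. The principal eigenfunction depends only on $\xi=x_1$ for $\mu^*$, and only on $\xi=x_1+x_2$ for $\mu$. It solves
$$-\theta\phi''-2\lambda\phi'-(\lambda^2+1+\varepsilon\cos\xi)\phi=k\phi,$$
with $\theta=1$ for $\mu^*$ and $\theta=2$ for $\mu$. The eigenvalue is simple, hence analytic in $(\lambda,\varepsilon)$. Normalizing $\overline\phi=1$, we have $\phi=1+\varepsilon\,\mathrm{Re}\big(e^{i\xi}/(\theta-2i\lambda)\big)+O(\varepsilon^2)$. Averaging the equation gives, locally uniformly in $\lambda$,
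$$-k=\lambda^2+1+\frac{\varepsilon^2\theta}{2(\theta^2+4\lambda^2)}+O(\varepsilon^3).$$
At $\lambda=1$, the coefficient of $\varepsilon^2$ is $1/10$ for $\mu^*$ and $1/8$ for $\mu$. This proves the first inequality. Since $|k+\lambda^2+1|\leq\varepsilon$ for all $\lambda$, the minimum points of $-k/\lambda$ tend to $1$ as $\varepsilon\to0$. Thus
$$c^*_{e_1}(\mu^*)=2+\frac{\varepsilon^2}{10}+o(\varepsilon^2),\qquad c^*_{e_1}(\mu)=2+\frac{\varepsilon^2}8+o(\varepsilon^2),$$
which proves the second one. $\Box$

\end{document}
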